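\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\Ret}{\mathrm{Re}_\tau}

\begin{document}
\title{Analytic Model of Turbulent Boundary Layers with a Spatial Energy Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean velocity near a wall is universal in wall units, but the energy of
the fluctuations keeps changing with the Reynolds number. Analytic models
that balance energy locally miss this change. In this Letter we add a spatial
energy flux to the model of L'vov, Procaccia and Rudenko and solve the
resulting equations exactly, for channels and pipes. Up to an explicit viscous
correction, the transported part of the variance is a parabola in the mean
velocity. This yields logarithmic growth of the near-wall peak with a computed
coefficient, an outer maximum, and a nonzero energy at the centerline. With
constants fixed at one Reynolds number, the formula reproduces the published
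streamwise variance of pipe simulations to 5\%, at distances of 1 to 400 wall
units and over a decade of Reynolds numbers.
\end{abstract}
\maketitle

\textbf{Introduction}: A theory of wall-bounded turbulence has to account for
two rather different kinds of statistics. The mean velocity and the shear
stress obey the law of the wall: in wall units they forget the size of the
flow. The kinetic energy does not. In direct numerical simulations (DNS) of
pipe flow, raising the friction Reynolds number $\Ret$ from about $10^3$ to
$1.2\times10^4$ increases the streamwise variance by 17\% at 15 wall units
from the wall, and by 62\% at 100 wall units~\cite{P24}.

L'vov, Procaccia and Rudenko~\cite{LPR06} obtained explicit profiles of the
mean velocity, the shear stress and the energy by dropping the spatial energy
flux. Their later version~\cite{LPR08} describes the mean flow up to the
centerline, and is also local. Locality ties the energy to the shear stress
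at the same point. For the two increases just quoted, Ref.~\cite{LPR06} gives
less than 2\% and about 9\%. Adding diffusion to a conventional closure does
not cure this, since such closures still produce a universal plateau of the
energy in the log-law region~\cite{Spalart}.

The Reynolds-number dependence has therefore been studied mainly by scaling
and spectral arguments. These suggest growth as $\ln\Ret$~\cite{MBH}, or
saturation with a defect proportional to $\Ret^{-1/4}$~\cite{CS},
$\Ret^{-0.18}$~\cite{P24} or $1/\ln\Ret$~\cite{MN,Hwang}. The amplitudes in
these laws are taken from data. Closest to our approach are the works of She,
Chen and Hussain~\cite{She}, who treat the energy equation by analogy with
the momentum equation, using fitted length functions or a modified
$k$--$\omega$ model.

Here we keep an energy flux and still obtain a solution in closed form. The
result, Eq.~(\ref{main}), expresses the energy through the mean velocity. It
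contains no constant for the Reynolds-number dependence, which follows from
the profile at a single $\Ret$. We know of no earlier closed-form solution of
the energy balance that does this. As in Ref.~\cite{LPR06}, the closure is an
assumption. Its solution and the stated consequences are exact.

\textbf{Equations and definitions}: We use wall units throughout and omit the
superscript $+$. The half-width of the channel ($n=0$) or the radius of the
pipe ($n=1$) is then $R=\Ret$. Let $V(y)$ be the mean velocity at distance
$y$ from the wall, $V_c=V(R)$, $S=dV/dy$, $W_{ij}=\langle u_iu_j\rangle$,
$\tau=-W_{xy}$ and $K=\frac12{\rm Tr}\,W$. The exact balances of momentum and
energy are
\begin{align}
 S+\tau&=P\equiv1-y/R\,, \label{mom}\\
 P^{-n}\frac{d}{dy}\big(P^nF_K\big)&=\tau S-\varepsilon\,, \label{en}
\end{align}
where $F_K$ is the energy flux away from the wall and $\varepsilon$ is the
dissipation. We denote by $\sigma\equiv S/P$ the viscous share of the momentum
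flux. Thus $1/\sigma$ is the sum of the molecular and eddy viscosities.

Both local models lead to a relation of the form
\begin{equation}\label{mix}
 \tau=\lambda^2S^2\,,\qquad \lambda^2=\kappa^2\ell^2D\,,
\end{equation}
with an eddy size $\ell(y)$ and a viscous damping $D(y)$. Together with
Eq.~(\ref{mom}) this gives
\begin{equation}\label{S}
 S=\frac{2P}{1+\sqrt{1+4\lambda^2P}}\,,\qquad V=\int_0^yS\,dy'\,.
\end{equation}
In Ref.~\cite{LPR06}, $\ell=y$ and $D=(1+{\rm const}/y)^{-3/2}$, and the
energy is $K\propto\tau D^{-1/3}$. This energy vanishes at the centerline,
and behaves as $y^3$ instead of $y^2$ at the wall. We keep the mean flow
(\ref{S}), with the improved functions of Ref.~\cite{LPR08}:
\begin{align}
 \ell&=\ell_sR\big[1-e^{-x(1+x/2)}\big]\,,\quad
 x=\frac{y}{\ell_sR}\Big(1-\frac{y}{2R}\Big),\nonumber\\
 D&=\big[1+(\ell_{\rm buf}/y)^6\big]^{-1/4}. \label{ell}
\end{align}

\textbf{Balance equation for the transported energy}: The form of the closure
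is suggested by random Galilean invariance~\cite{Kraichnan}. Far from the
wall, add to each realization of the flow an independent, uniform,
wall-parallel velocity with zero mean. This shifts $W_{xx}$ and $W_{zz}$ by
constants. It leaves $S$, $\tau$, $\varepsilon$ and $F_K$ unchanged. The
dissipation in the log-law region should therefore not depend on the
\emph{level} of the wall-parallel energy. The usual estimate
$\varepsilon\propto K^{3/2}/y$ does depend on it, and this is what pins $K$ to
a plateau.

Following Townsend and Bradshaw~\cite{TB}, we split the fluctuations into a
local part, which carries the shear stress, and an inactive wall-parallel
part, which does not. Let $X$ be the streamwise variance of the inactive
part. We make three assumptions about its balance.

1. The local part dissipates a fixed fraction of the production $\tau S$, and
the remainder feeds the inactive part. In the log-law region both production
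and dissipation scale as $1/y$, but no symmetry makes them equal, and
simulations show a surplus of production~\cite{LM,P21}. We write the source
of $X$ as $2\eta\tau S$, with $\eta$ constant. A constant factor in the local
energy balance only renames the fitted constant $\kappa$, so Eq.~(\ref{mix})
is unaffected.

2. The inactive energy diffuses like momentum. Its viscous and turbulent flux
is $F=-\sigma^{-1}dX/dy$.

3. The outer flow absorbs this flux over the same length as it absorbs the
momentum flux. By Eq.~(\ref{mom}) that length is $PR/(n+1)$, the volume of
the core beyond $y$ divided by its surface. The loss term is thus
$\varepsilon_X=(n+1)F/(PR)$. It is a gain where the flux points to the wall,
and it vanishes at fixed $y$ as $R\to\infty$. We choose this form because it
keeps the model solvable.

The balance of $X$ is then
\begin{equation}\label{Xbal}
 P^{-n}\frac{d}{dy}\big(P^nF\big)=2\eta\,\tau S-\frac{(n+1)F}{PR}\,.
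\end{equation}
Two boundary conditions are needed. Very near the wall, a slow motion merely
rescales the linear velocity profile, so we set $X\propto V^2$ in a sublayer
$V\le\delta$. There the diffusion of $X$ is balanced by direct viscous loss,
which has the exact wall limit $2X/y^2$. We require $X$ and $F$ to be
continuous at $V=\delta$. At the centerline we let the inactive motion decay
in a time $\rho R/(n+1)$, that is, $\varepsilon_X=(n+1)X/(\rho R)$. Both
$\delta$ and $\rho$ are positive constants.

The spanwise component is fed through the isotropization of production. With
the value $C_{\rm IP}=1/5$ of Ref.~\cite{LPR06}, the streamwise and spanwise
shares are in the ratio $(1-2C_{\rm IP}):C_{\rm IP}=3:1$. The spanwise
inactive variance is therefore $X/3$. Outside the sublayer, Eq.~(\ref{en})
now holds with $F_K=\frac23F$ and
$\varepsilon=(1-\frac43\eta)\tau S+\frac23\varepsilon_X$. Transport of the
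local part is still lumped with its dissipation.

\textbf{Final set of equations}: We take $V$ as the independent variable, as
Crocco did for the temperature in a boundary layer~\cite{Crocco}. This is
allowed because $S>0$ for $y<R$. Since $\sigma=S/P$, we have $F/P=-dX/dV$.
The geometric index $n$ cancels from Eq.~(\ref{Xbal}), which becomes
\[
 \frac{dF}{dy}+\frac{F}{PR}=P\frac{d}{dy}\frac FP
 =-PS\,\frac{d^2X}{dV^2}=2\eta\,\tau S\,.
\]
Using $\tau/P=1-\sigma$ we obtain, for both geometries and any $R$ with
$V_c>\delta$,
\begin{subequations}\label{final}
\begin{align}
 \frac{d^2X}{dV^2}&=-2\eta\,(1-\sigma)\,, && \delta<V<V_c\,,\\
 \delta\,\frac{dX}{dV}&=2X\,, && V=\delta\,,\label{bc1}\\
 \rho\,\frac{dX}{dV}&=-X\,, && V=V_c\,.\label{bc2}
\end{align}
\end{subequations}

The local normal stresses of Ref.~\cite{LPR06} were normalized to the whole
variance and must be estimated anew. For the streamwise one we use Prandtl's
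estimate~\cite{Prandtl}, the difference of the mean velocity across half an
eddy. The other two follow the shear stress, with the wall-normal one damped
near the wall:
\begin{align}
 W_{xx}&=c\,\big[V(y)-V(y-\ell/2)\big]^2+X\,,\nonumber\\
 W_{yy}&=w\,\tau D\,,\qquad W_{zz}=w\,\tau+X/3\,. \label{W}
\end{align}
The energy $K$ is half their sum.

\textbf{General solution}: Introduce
\begin{equation}\label{hH}
 h\equiv V-\delta/2\,,\qquad H\equiv V_c+\rho-\delta/2\,.
\end{equation}
A solution of the homogeneous equation that obeys Eq.~(\ref{bc1}) is a
multiple of $h$. One that obeys Eq.~(\ref{bc2}) is a multiple of $H-h$. Their
Wronskian is $H\neq0$, so Eqs.~(\ref{final}) have exactly one solution:
\begin{multline}\label{Green}
 X=\frac{2\eta}{H}\Big[(H-h)\int_\delta^Vh'\,(1-\sigma')\,dV'\\
 +h\int_V^{V_c}(H-h')(1-\sigma')\,dV'\Big]\,.
\end{multline}
Primes mark functions of $V'$. Since $0<\sigma<1$ inside the flow, $X$ is
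positive and strictly concave in $V$. The boundary conditions make its slope
positive at $\delta$ and negative at $V_c$, so it has exactly one maximum.
Energy flows toward the wall below this maximum, and toward the centerline
above it.

The terms of Eq.~(\ref{Green}) without $\sigma$ are elementary, and sum to
\[
 \eta\Big[h(H-h)-\frac{\delta^2}{4}\Big(1-\frac hH\Big)
 -\frac{\rho^2h}{H}\Big].
\]
In the terms with $\sigma$ we extend the first integral to $V_c$ and use
$h(H-h')-(H-h)h'=-H(V'-V)$. The result, for $V\ge\delta$, is
\begin{equation}\label{main}
 \boxed{\,X=\eta\Big[\Big(h-\frac{\mu_1}{H}\Big)(H-h)
 -\frac{\rho^2h}{H}+2T\Big]\,}
\end{equation}
with
\begin{equation}\label{mu}
 \mu_1=\frac{\delta^2}{4}+2\!\int_\delta^{V_c}\!\!h\,\sigma\,dV\,,\quad
 T=\int_V^{V_c}\!(V'-V)\,\sigma'\,dV'.
\end{equation}
In the sublayer, $X=aV^2/(2\delta)$. Here $a$ is the slope of
Eq.~(\ref{Green}) at $V=\delta$:
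\begin{align}
 a&=2\eta\int_\delta^{V_c}\Big(1-\frac hH\Big)(1-\sigma)\,dV\nonumber\\
  &=\eta\Big[H-2\mu_0+\frac{\mu_1-\rho^2}{H}\Big]\,, \label{a}
\end{align}
where $\mu_0=\delta/2+\int_\delta^{V_c}\sigma\,dV$. Thus $K\propto y^2$ at
the wall, with a finite wall dissipation, and $K>0$ at the centerline.
Equations~(\ref{Green})--(\ref{a}) do not use the closure~(\ref{mix}). They
hold for any mean profile with $0<\sigma<1$, including a measured one.

\textbf{Large Reynolds numbers}: We first check that the viscous terms stay
bounded. Equations~(\ref{mix}) and (\ref{ell}) give $\lambda\ge c_0y$ for
$1\le y\le R$, with $c_0>0$ independent of $R$. Since $\lambda^2S^2\le P\le1$,
\[
 \sigma\,dV=\frac{S^2}{P}\,dy\le\frac{dy}{c_0^2y^2}\,,\quad
 V(y')-V(y)\le\frac1{c_0}\ln\frac{y'}{y}
\]
for $1\le y\le y'$. For $y<1$ we have $\sigma,S\le1$. Hence $\mu_0$ and
$\mu_1$ are bounded uniformly in $R$, and by dominated convergence they have
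finite limits. Also $0\le T\le1/(c_0^3y)$ for $y\ge1$.

Equation~(\ref{Green}) with $\sigma>0$ gives an upper bound on $X$, and
Eq.~(\ref{main}) with $T\ge0$ gives a lower one:
\begin{equation}\label{parab}
 0\le\eta\,h(H-h)-X\le\eta\max(\mu_1,\rho^2)\,.
\end{equation}
This holds at all points outside the sublayer. With the log law
$V_c=\kappa^{-1}\ln R+O(1)$, three consequences follow.

1. \emph{Near the wall.} At fixed $y$, $W_{xx}=\eta hV_c+O(1)$. Holding the
inner mean profile fixed, Eq.~(\ref{main}) gives the rate
\begin{equation}\label{rate}
 \frac{\partial X}{\partial\ln R}
 =\frac{\eta}{\kappa}\Big(V-\frac\delta2\Big)
 \Big[1-\frac{\mu_1-\rho^2}{H^2}\Big]\,.
\end{equation}
The logarithmic growth at every wall distance is thus set by the local mean
velocity, and by the same $\eta$ that sets the curvature of the profile. In
the sublayer $V-\delta/2$ is replaced by $V^2/(2\delta)$.

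2. \emph{At intermediate distances.} The maximum of $X$ equals
$\eta H^2/4+O(1)$ and lies at $h=H/2+O(1)$. Its height grows as $\ln^2R$, and
its distance from the wall is of order $R^{1/2}$. It must eventually overtake
the near-wall peak. A connection between an outer peak and surplus production
was suggested in Ref.~\cite{P21}. An outer peak was also inferred from an
empirical relation between the variance and $V/V_c$ in Ref.~\cite{ASO}.

3. \emph{In the core.} At fixed $y/R$, $X=\eta V_c\,(V_c-V+\rho)+O(1)$. The
variance scales with the product of the friction and centerline velocities.
This is the mixed scaling found empirically in boundary layers by DeGraaff
and Eaton~\cite{DGE}.

The first of these growth laws is the fastest that the Navier--Stokes
equations allow. The no-slip condition and the Cauchy--Schwarz inequality give
$K(y)\le\frac y2\int_0^y\varepsilon\,dy'$, with
$\varepsilon=\langle|\nabla\bm u|^2\rangle$. The total dissipation
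$\int_0^RP^n\varepsilon\,dy$ cannot exceed the pumping power, which is the
bulk velocity $V_b$. Hence $K(y)\le yV_b/(2P^n)$.

The solution also shows what saturation would require. Replace
$2\eta(1-\sigma)$ by any nonzero source $g(V)\ge0$ that is independent of $R$.
Then $a=\int_\delta^{V_c}g\,(1-h/H)\,dV$, which increases to
$a_\infty=\int_\delta^\infty g\,dV$. The near-wall energy is therefore bounded
if and only if the total surplus production is finite. In that case
\[
 a_\infty-a=\int_{V_c}^\infty g\,dV+\frac1H\int_\delta^{V_c}g\,h\,dV\,.
\]
The defect cannot decay faster than $1/V_c$, the form proposed in
Refs.~\cite{MN,Hwang}. Within this class of models, a power-law defect needs a
source that itself depends on $R$.

\begin{table*}
\caption{\label{t:1}Streamwise variance in pipe flow. $X$ is the transported
part, Eqs.~(\ref{main}) and (\ref{a}). ``Model'' is $W_{xx}$ of
Eq.~(\ref{W}). ``DNS'' is the fit in Table 2 of Ref.~\cite{P24}. The constants
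(\ref{const}) were set on the middle block. The last two columns give the
increase of $W_{xx}$ from the lowest to the highest $\Ret$.}
\begin{ruledtabular}
\begin{tabular}{c|ccc|ccc|ccc|cc}
 &\multicolumn{3}{c|}{$\Ret=1132$}&\multicolumn{3}{c|}{$\Ret=3027$}
 &\multicolumn{3}{c|}{$\Ret=12054$}&\multicolumn{2}{c}{Increase}\\
$y$&$X$&Model&DNS&$X$&Model&DNS&$X$&Model&DNS&Model&DNS\\ \hline
1  &0.078&0.178&0.169&0.093&0.193&0.187&0.115&0.215&0.208&0.037&0.039\\
15 &2.66&7.85&8.00&3.24&8.51&8.64&4.08&9.37&9.38&1.52&1.39\\
50 &3.07&4.67&4.85&3.91&5.62&5.78&5.12&6.88&6.84&2.21&1.99\\
100&2.97&4.12&3.99&3.93&5.18&5.15&5.28&6.56&6.46&2.44&2.46\\
200&2.67&3.60&3.50&3.77&4.97&4.93&5.30&6.57&6.55&2.97&3.05\\
400&2.10&2.67&2.64&3.41&4.46&4.37&5.13&6.39&6.34&3.72&3.70\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\textbf{Choice of the parameters}: We compare with the pipe simulations of
Pirozzoli~\cite{P24}. They are summarized there by fits
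$W_{xx}=A(y)-B(y)\Ret^{-0.18}$ at six wall distances, with twelve fitted
coefficients. Rounded to the digits shown, the profile at $\Ret=3027$ gives
\begin{equation}\label{const}
 \eta=0.027\,,\quad c=0.4\,,\quad \delta=2\,,\quad \rho=1.5\,.
\end{equation}
The values at $y=200$, 15 and 1 determine $\eta$, $c$ and $\delta$. The
constant $\rho$ is chosen to give a centerline variance near 0.9, a typical
measured value. The displacement $\ell/2$ in Eq.~(\ref{W}) was chosen for the
shape of the near-wall peak. For $w$ we take the observed plateau $W_{yy}=1.3$
\cite{P21}. The form of the closure was chosen with the general trends of such
data in mind, but none of these numbers is fitted to a Reynolds-number
dependence.

The mean flow enters as follows. For the stations $y\le50$, and for the
viscous integrals, we use Eq.~(\ref{S}) at $R\to\infty$ with $\kappa=0.415$
and $\ell_{\rm buf}=49$~\cite{LPR08}. Simpson's rule gives
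\begin{gather*}
 V(7.5)=6.87\,,\quad V(15)=10.51\,,\quad V(25)=12.69\,,\\
 V(50)=14.79\,,\quad \mu_0=8.03\,,\quad \mu_1=76.6\,.
\end{gather*}
Further, $T=1.85$ at $y=15$, $T=0.27$ at $y=50$, and $T\approx14/y$ for
$y\ge100$. For the stations $y\ge100$ and for $V_c$ we use the fits to the
simulated mean flow~\cite{P21}, so that the comparison tests the new equation
rather than the old one:
\[
 V=\frac{\ln y}{0.387}+4.53+\frac{2y}{R}\,,\qquad
 V_c=\frac{\ln R}{0.387}+5.85\,.
\]
The term $2y/R$ is the integral of the linear correction to $yS$ given there.
In $\ell$ we use the pipe value $\ell_s=0.275$~\cite{LPR08}. All model values
below are direct evaluations of these formulae.

\textbf{Comparison of the model and simulations}: Table~\ref{t:1} shows the
result. All eighteen values agree with the DNS fits to 5\%. The more demanding
test is in the last two columns. The increase of the variance with $\Ret$
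varies by a factor of almost 100 across the six stations, and the model gives
it to about 11\% or better at each of them. In the highest-$\Ret$ profile the
model is also flat between $y=100$ and $200$, as the DNS is.

A check in the other geometry is provided by the channel simulations of Lee
and Moser~\cite{LM}. They find that the near-wall peak grows as
$0.642\ln\Ret$. With their $\kappa=0.384$ and the pipe constants
(\ref{const}), Eq.~(\ref{rate}) at $y=15$ gives the coefficient 0.59 for
$H\approx25$, and 0.67 for $H\to\infty$. The height of the channel peak is
underestimated by about 7\% (8.5 against 9.15 at $\Ret=5186$, where
$V_c\approx26.6$).

The model is less successful in two respects. First, the spanwise profile is
too flat. At $\Ret=3027$ it lies above the logarithmic fit of Ref.~\cite{P21}
by 7\% at $y=100$ and by 25\% at $y=400$. Second, mixed scaling conflicts with
the Superpipe measurements~\cite{Hultmark}, which suggest that the variance at
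fixed $y/R$ becomes independent of $\Ret$. At $\Ret=2\times10^4$ and $y=0.1R$
the model gives 5.9, while the Superpipe fit gives 4.5. Extrapolated DNS
values also lie above these measurements~\cite{P24}. The table therefore
supports a constant $\eta$ only up to $\Ret\approx10^4$, and it does not decide
whether the variance ultimately saturates. We have not compared $F$ with
measured triple correlations.

\textbf{Summary}: We have added a spatial energy flux to the analytic model of
Ref.~\cite{LPR06} without losing solvability. The mean velocity and the shear
stress are those of the local theory, and the flux does not act back on them.
The normal stresses and the kinetic energy are given by Eqs.~(\ref{W}),
(\ref{main}) and (\ref{a}) from the wall to the centerline. The main physical
input is that about 4\% of the production escapes local dissipation and
diffuses like momentum. This one number connects the level of the variance in
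the log-law region with its growth near the wall. As a result, the
Reynolds-number dependence of the streamwise variance, which earlier
descriptions take from data, can be computed from a single profile.

\end{document}
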